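\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\ts}{\tilde{s}}

\begin{document}

\title{Ideals in Graph Algebras without Uniqueness Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ruiz and Tomforde that the ideal $I_{(H,S)}$ of a graph $C^*$-algebra or Leavitt path algebra is the algebra of the graph $\Eb_{(H,S)}$. The proof works directly from the defining relations and uses no uniqueness theorem. It applies to arbitrary graphs and, for Leavitt path algebras, to coefficients in any commutative unital ring.
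\end{abstract}

\maketitle

\section{Introduction}

An admissible pair $(H,S)$ in a graph $E$ determines an ideal $I_{(H,S)}$ of the graph $C^*$-algebra $C^*(E)$, and also one of the Leavitt path algebra $L_K(E)$. Correcting a construction of Deicke, Hong, and Szyma\'nski \cite{DHS}, Ruiz and Tomforde defined a graph $\Eb_{(H,S)}$ and proved that these ideals are isomorphic to $C^*(\Eb_{(H,S)})$ and $L_K(\Eb_{(H,S)})$, respectively \cite[Theorems~5.1 and~6.1]{RT}. Our aim is to show that both isomorphisms follow in a few lines from the universal properties of the algebras.

We keep their graph and their homomorphism, and we replace the argument. Call an edge of $E$ \emph{inner} if it goes from $H\cup S$ to $H$, and \emph{outer} otherwise. The four kinds of vertices of $\Eb_{(H,S)}$ then become one kind, namely the paths of outer edges that end in $H\cup S$. An outer edge $e$ acts on these paths by the shift $\alpha\mapsto e\alpha$. In the algebra of $E$, this shift shows that the homomorphism exists and that its image is an ideal, which gives surjectivity. The same shift, written in the generators of $\Eb_{(H,S)}$, defines a left inverse.

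Section~\ref{prelim-sec} fixes notation, and Section~\ref{previous-sec} discusses the earlier proofs and the ideas we borrow. In Section~\ref{graph-sec} we describe $\Eb_{(H,S)}$ in terms of outer edges. We prove the theorem for graph $C^*$-algebras in Section~\ref{cstar-sec}, and for Leavitt path algebras in Section~\ref{lpa-sec}. In Section~\ref{concluding-sec} we recover the graded version due to Va\v{s} \cite{Vas}.

\section{Preliminaries}\label{prelim-sec}

We use the conventions of \cite{RT} for a graph $E=(E^0,E^1,r,s)$, and we do not assume that $E$ is countable. A \emph{path} is a vertex (of length $0$) or a string of edges $\alpha=e_1\ldots e_n$ with $r(e_i)=s(e_{i+1})$ (of length $|\alpha|=n$). A vertex is \emph{regular} if the set of edges it emits is finite and nonempty.

\begin{definition}
An \emph{$E$-family} in a $*$-algebra consists of self-adjoint elements $p_v$ for $v\in E^0$, and elements $s_e$ for $e\in E^1$, such that
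\begin{itemize}
\item[(R1)] $p_vp_w=\delta_{v,w}\,p_v$,
\item[(R2)] $p_{s(e)}s_e=s_e=s_ep_{r(e)}$,
\item[(R3)] $s_e^*s_f=\delta_{e,f}\,p_{r(e)}$,
\item[(R4)] $p_v=\sum_{s(e)=v}s_es_e^*$ whenever $v$ is regular.
\end{itemize}
We write $s_{e_1\ldots e_n}:=s_{e_1}\cdots s_{e_n}$ and $s_v:=p_v$.
\end{definition}

For two edges with different sources, (R3) follows from (R1) and (R2).

\begin{definition}
The \emph{graph $C^*$-algebra} $C^*(E)$ is the universal $C^*$-algebra generated by an $E$-family. For a commutative unital ring $K$, the \emph{Leavitt path algebra} $L_K(E)$ is the universal $K$-algebra with $K$-linear involution generated by an $E$-family.
\end{definition}

These are the usual algebras. In a $C^*$-algebra, (R1)--(R4) are equivalent to the Cuntz--Krieger relations, and the usual presentation of $L_K(E)$ consists of (R1)--(R4) and their adjoints.

\begin{definition}
A set $H\subseteq E^0$ is \emph{hereditary} if $s(e)\in H$ implies $r(e)\in H$. It is \emph{saturated} if it contains each regular vertex whose edges all end in $H$. A \emph{breaking vertex} of $H$ is a vertex that emits infinitely many edges, of which a finite nonzero number end outside $H$. A pair $(H,S)$ is \emph{admissible} if $H$ is saturated and hereditary and $S$ is a set of breaking vertices of $H$. In particular, $S\cap H=\emptyset$. For $v\in H\cup S$ put
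\[
p_v^H:=p_v-\sum_{s(e)=v,\ r(e)\notin H}s_es_e^*.
\]
This is a subprojection of $p_v$, and it equals $p_v$ when $v\in H$. We let $I_{(H,S)}$ be the closed ideal of $C^*(E)$, or the ideal of $L_K(E)$, generated by $\{p_v^H:v\in H\cup S\}$.
\end{definition}

\section{Previous Proofs in the Literature}\label{previous-sec}

Ruiz and Tomforde define a homomorphism by separate formulas on four kinds of vertices and three kinds of edges, and check the relations by cases. They deduce injectivity from Szyma\'nski's generalized Cuntz--Krieger uniqueness theorem \cite[Theorem~1.2]{Szy}. To apply it, one must know that the vertex projections have nonzero images, and one must know the spectrum of each cycle without exits. Surjectivity comes from a spanning set for the ideal and a division of the paths ending in $H$ into four cases. Their theorem for Leavitt path algebras, which also appears as \cite[Theorem~2.5.22]{AAS}, calls on a second uniqueness theorem.

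Va\v{s} \cite[Theorem~3.3 and Corollary~3.4]{Vas} uses a different graph, the porcupine graph, for which the homomorphism preserves degrees. Injectivity then follows from the graded or gauge-invariant uniqueness theorem. The relations and surjectivity are again treated by cases.

The proof below needs no uniqueness theorem, gauge action, grading, or spanning set for the ideal. It never considers cycles, and it does not require knowing that any generator is nonzero.

\begin{remark}\label{credit-rem}
Besides the graph and the map $\phi$ of \cite{RT}, we use two known ideas. Equation~\eqref{orth} is the wandering subspace computation behind the Wold decomposition, which for graphs is found in Jury and Kribs \cite[\S2]{JK}. Formula~\eqref{tilde} is a variant of the standard representation on a path space. After the change of generators in Remark~\ref{porcupine-rem}, it becomes the sum over the fibers of a graph morphism used by Katsura \cite[\S2]{Kat2} and by Hajac and Tobolski \cite{HT}. Gothe, Quigg, and Tobolski \cite[\S4.4]{GQT} treat such morphisms for $C^*$-algebras when the fibers may be infinite. We use no results from these papers, and we do not know of an earlier proof of the Ruiz--Tomforde theorem along these lines.
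\end{remark}

\section{A New Description of the Graph}\label{graph-sec}

Fix a graph $E$ and an admissible pair $(H,S)$. Recall that $e\in E^1$ is \emph{inner} if $s(e)\in H\cup S$ and $r(e)\in H$, and is \emph{outer} otherwise. Every edge emitted by a vertex of $H$ is inner, and the sum defining $p_v^H$ runs over the outer edges emitted by $v$.

\begin{definition}[Definition~4.1 of \cite{RT}]
Let $F_1$ be the set of paths $e_1\ldots e_n$ with $r(e_n)\in H$ and $s(e_n)\notin H\cup S$, and let $F_2$ be the set of paths of positive length that end in $S$. The graph $\Eb=\Eb_{(H,S)}$ has vertex set
\[
X:=H\cup S\cup F_1\cup F_2.
\]
Its edges are the inner edges of $E$, with their original sources and ranges, and one edge $\overline{\alpha}$ from $\alpha$ to $r(\alpha)$ for each $\alpha\in F_1\cup F_2$.
\end{definition}

In $\Eb$, a vertex of $H$ emits the same edges as in $E$, a vertex of $S$ emits infinitely many edges, and a vertex $\alpha$ of positive length emits only $\overline{\alpha}$. For $v\in E^0$, let $X_v$ be the set of $\alpha\in X$ that, as paths in $E$, start at $v$.

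\begin{lemma}\label{outer-lem}
The set $X$ consists of the paths in $E$ that end in $H\cup S$ and contain no inner edge. In particular, $X_v=\{v\}$ for $v\in H$.
\end{lemma}

\begin{proof}
A path of positive length that ends in $H\cup S$ lies in $F_1\cup F_2$ exactly when its last edge is outer. An edge following an inner edge starts in $H$, and so is inner. Thus the last edge is outer exactly when all the edges are.
\end{proof}

\section{Ideals of Graph $C^*$-algebras}\label{cstar-sec}

\begin{theorem}\label{cstar-thm}
For every graph $E$ and admissible pair $(H,S)$, the ideal $I_{(H,S)}$ of $C^*(E)$ is isomorphic to $C^*(\Eb_{(H,S)})$.
\end{theorem}

\begin{proof}
Let $\{p_v,s_e\}$ and $\{q_\alpha,t_f\}$ be the generating families of $A:=C^*(E)$ and $B:=C^*(\Eb)$. For $\alpha\in X$ put
\[
w_\alpha:=s_\alpha p^H_{r(\alpha)}.
\]
Then $p_vw_\alpha=\delta_{v,s(\alpha)}\,w_\alpha$. Let $e$ be an outer edge. By (R3), $s_e^*p_v^H=0$ for all $v\in H\cup S$. Hence
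\begin{equation}\label{shift}
s_ew_\alpha=w_{e\alpha}\quad\text{and}\quad s_e^*w_{e\alpha}=w_\alpha\qquad\text{for }\alpha\in X_{r(e)},
\end{equation}
and all other products $s_ew_\beta$ and $s_e^*w_\beta$ are zero. If $\alpha,\beta\in X$ and $|\alpha|\geq|\beta|$, then applying this to one edge of $\alpha$ at a time gives $s_\alpha^*w_\beta=\delta_{\alpha,\beta}\,p^H_{r(\alpha)}$. Taking adjoints to cover $|\alpha|<|\beta|$, we obtain
\begin{equation}\label{orth}
w_\alpha^*w_\beta=\delta_{\alpha,\beta}\,p^H_{r(\alpha)}\qquad\text{for all }\alpha,\beta\in X.
\end{equation}

\smallskip
\noindent\textsc{Step I: The homomorphism.} Define
\[
Q_\alpha:=w_\alpha w_\alpha^*,\qquad T_{\overline{\alpha}}:=w_\alpha,\qquad T_e:=s_e\quad(e\text{ inner}),
\]
so that $Q_v=w_v=p_v^H$ for $v\in H\cup S$. Equation~\eqref{orth} gives (R1). For $|\alpha|\geq1$ it also gives (R2) and (R3) for $\overline{\alpha}$, the only edge with source $\alpha$, and (R4) at $\alpha$ is the definition of $Q_\alpha$. Relations (R2) and (R3) for inner edges, and (R4) at regular vertices of $H$, are inherited from $A$, because $p^H_{s(e)}s_e=s_e$ for inner $e$ and $Q_v=p_v$ for $v\in H$. No vertex of $S$ is regular in $\Eb$. So we have an $\Eb$-family in $I_{(H,S)}$, and hence a $*$-homomorphism $\phi:B\to I_{(H,S)}$ with $\phi(q_\alpha)=Q_\alpha$ and $\phi(t_f)=T_f$.

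\smallskip
\noindent\textsc{Step II: Surjectivity.} The closed $*$-subalgebra $C:=\im\phi$ contains every $w_\alpha$, and by (R1) and (R2) it is the closed span of the sets $Q_\alpha C\subseteq w_\alpha C$. It contains $p_vw_\alpha$, $s_ew_\alpha$, and $s_e^*w_\alpha$ for all $v\in E^0$ and $e\in E^1$: if $e$ is inner then $s_e\in C$, and each of the remaining products is $0$ or some $w_\beta$. Thus $AC\subseteq C$. Being self-adjoint, $C$ is an ideal of $A$. It contains the generators $p_v^H$ of $I_{(H,S)}$, so $C=I_{(H,S)}$.

\smallskip
\noindent\textsc{Step III: A left inverse.} For $\alpha\in X$, write $t_\alpha:=t_{\overline{\alpha}}$ if $|\alpha|\geq1$, and $t_\alpha:=q_\alpha$ if $|\alpha|=0$. The relations in $B$ give
\[
t_\alpha t_\alpha^*=q_\alpha,\qquad t_\alpha^*t_\beta=\delta_{\alpha,\beta}\,q_{r(\alpha)},\qquad t_\alpha q_{r(\alpha)}=t_\alpha.
\]
Let $e\in E^1$ and $\alpha\in X_{r(e)}$. By Lemma~\ref{outer-lem}, $e\alpha\in X$ if $e$ is outer, and $e\alpha=e$ if $e$ is inner. Either way, $t_{e\alpha}$ is the generator of an edge of $\Eb$ with source in $X_{s(e)}$ and range $r(\alpha)$. Different pairs $(e,\alpha)$ give different edges.

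Represent $B$ faithfully on a Hilbert space, and let $\mathcal{L}\supseteq B$ be the algebra of bounded operators on that space. For $v\in E^0$ and $e\in E^1$ define
\begin{equation}\label{tilde}
\tp_v:=\sum_{\alpha\in X_v}q_\alpha,\qquad \ts_e:=\sum_{\alpha\in X_{r(e)}}t_{e\alpha}t_\alpha^*.
\end{equation}
In each sum the terms are partial isometries with orthogonal initial spaces and orthogonal final spaces. So the sums converge strongly, and their adjoints and products may be computed term by term. Note that $\tp_v=q_v$ for $v\in H$, and $\ts_e=t_e$ for inner $e$.

We claim that \eqref{tilde} is an $E$-family. Relation (R1) holds because the sets $X_v$ are disjoint, and (R2) holds because $\tp_{s(e)}t_{e\alpha}=t_{e\alpha}$ and $t_\alpha^*\tp_{r(e)}=t_\alpha^*$. For (R3),
\[
\ts_e^{\,*}\ts_f=\sum_{\alpha,\beta}t_\alpha\,(t_{e\alpha}^*t_{f\beta})\,t_\beta^*=\delta_{e,f}\sum_{\alpha\in X_{r(e)}}t_\alpha t_\alpha^*=\delta_{e,f}\,\tp_{r(e)}.
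\]
For outer $e$ we have $\ts_e\ts_e^{\,*}=\sum_\alpha t_{e\alpha}t_{e\alpha}^*=\sum_\alpha q_{e\alpha}$. Sorting the paths of positive length in $X_v$ by their first edge therefore gives
\begin{equation}\label{gap}
\tp_v-\sum_{s(e)=v,\ e\text{ outer}}\ts_e\ts_e^{\,*}=
\begin{cases}q_v&\text{if }v\in H\cup S,\\ 0&\text{otherwise,}\end{cases}
\end{equation}
whenever $v$ emits finitely many outer edges. A regular vertex $v\notin H$ lies outside $S$ and emits only outer edges, so \eqref{gap} is (R4) at $v$. At a regular vertex of $H$, (R4) is a relation of $B$. This proves the claim.

Let $\psi:A\to\mathcal{L}$ be the resulting $*$-homomorphism. By \eqref{gap}, $\psi(w_v)=t_v$ for $v\in H\cup S$. Since $\ts_et_\alpha=t_{e\alpha}$, equation~\eqref{shift} and induction on length give $\psi(w_\alpha)=t_\alpha$ for all $\alpha\in X$. Hence $\psi(Q_\alpha)=q_\alpha$, $\psi(T_{\overline{\alpha}})=t_{\overline{\alpha}}$, and $\psi(T_e)=t_e$ for inner $e$. Thus $\psi\circ\phi$ is the identity on $B$, and $\phi$ is injective.
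\end{proof}

\begin{corollary}
Each gauge-invariant ideal of a graph $C^*$-algebra is itself a graph $C^*$-algebra, up to isomorphism.
\end{corollary}

\begin{proof}
Each such ideal equals $I_{(H,S)}$ for some admissible pair, by \cite[Theorem~3.6]{BHRS} (see \cite{Kat3} for uncountable graphs).
\end{proof}

\section{Ideals of Leavitt Path Algebras}\label{lpa-sec}

Since no uniqueness theorem was used, the same proof applies to Leavitt path algebras once we give a meaning to the sums \eqref{tilde}.

\begin{theorem}\label{lpa-thm}
For every graph $E$, admissible pair $(H,S)$, and commutative unital ring $K$, the ideal $I_{(H,S)}$ of $L_K(E)$ is $*$-isomorphic to $L_K(\Eb_{(H,S)})$.
\end{theorem}

\begin{proof}
Put $A:=L_K(E)$ and $B:=L_K(\Eb)$. The proof of Theorem~\ref{cstar-thm} applies through Step~II with the word ``closed'' deleted.

For Step~III, let $\mathcal{L}$ be the algebra of $K$-linear maps $T:B\to B$ that have an adjoint, meaning a $K$-linear map $T^*$ with $(Tx)^*y=x^*(T^*y)$ for all $x,y\in B$. Each $x\in B$ satisfies $qx=x=xq$ for some finite sum $q$ of distinct $q_\alpha$. It follows that adjoints are unique, that $\mathcal{L}$ is a $*$-algebra, and that left multiplication embeds $B$ in $\mathcal{L}$ as a $*$-subalgebra.

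It also follows that $q_\alpha x=0$, and hence $t_\alpha^*x=0$, for all but finitely many $\alpha\in X$. So each sum in \eqref{tilde}, and its termwise adjoint, has only finitely many nonzero terms when applied to $x$. These sums therefore define elements of $\mathcal{L}$ whose adjoints and products may be computed term by term. The rest of Step~III is unchanged.
\end{proof}

\begin{corollary}
Over a field, each graded ideal of a Leavitt path algebra is itself a Leavitt path algebra, up to isomorphism.
\end{corollary}

\begin{proof}
Each such ideal equals $I_{(H,S)}$ for some admissible pair, by \cite[Theorem~5.7]{Tom} (see also \cite[Theorem~2.5.8]{AAS}).
\end{proof}

\section{Concluding Remarks}\label{concluding-sec}

\begin{remark}
The proof exhibits the inverse isomorphism: it is the restriction to $I_{(H,S)}$ of the map $\psi$ given by \eqref{tilde}. Saturation of $H$ was never used, so both theorems hold for any hereditary set $H$ and any set $S$ of its breaking vertices.
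\end{remark}

\begin{remark}\label{porcupine-rem}
The theorem of Va\v{s} follows by a change of generators. Her porcupine graph $P$ is obtained from $\Eb$ by making each edge $\overline{e\alpha}$ end at $\alpha$ instead of $r(\alpha)$. Let $y_{e\alpha}$ be the generator of this edge of $P$. In both graphs the edge is the only one leaving its source, so the relations on its generator say only that it is a partial isometry with prescribed initial and final projections. Hence the substitutions
\[
y_{e\alpha}\mapsto t_{e\alpha}t_\alpha^*\qquad\text{and}\qquad t_{e_1\ldots e_n}\mapsto y_{e_1\ldots e_n}\,y_{e_2\ldots e_n}\cdots y_{e_n},
\]
with the generators of vertices and inner edges left fixed, define $*$-homomorphisms between the algebras of $P$ and $\Eb$. They are mutually inverse, because both composites telescope. Composing the first with $\phi$ gives an isomorphism onto $I_{(H,S)}$ that sends vertices to the elements $Q_\alpha$, of degree $0$, and edges to the elements $s_e$ and $s_eQ_\alpha$, of degree $1$. This is the graded (respectively, gauge-equivariant) isomorphism of \cite{Vas}.
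\end{remark}

\end{document}
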